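# Bounded rules by cutting and pasting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Goldstern and Kojman's *Rules and reals*, due to Shelah, says that $\mathfrak r_k=\mathfrak r_2$ and $\mathfrak s_k=\mathfrak s_2$ for all $k\ge2$. We give a three-step proof: cut the blocks with a set $Z$, follow the rules inside $Z$, and follow them outside $Z$. The same argument shows that these cardinals are the pair-reaping and pair-splitting numbers.

## 1. Introduction

A *real* is a subset of $\omega$. For $k\geq1$, a *$k$-rule* is a sequence $R=(A_n,B_n)_{n<\omega}$ in which the *blocks* $B_n\subseteq\omega$ are pairwise disjoint, $|B_n|\le k$, and $A_n\subseteq B_n$. A rule is *bounded* if it is a $k$-rule for some $k$. A real $X$ *follows* $R$ if $X\cap B_n=A_n$ for infinitely many $n$.

Empty blocks are allowed. This is harmless: finitely many can be deleted, and a rule with infinitely many is followed by every real.

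Goldstern and Kojman [3] introduced the following cardinals.

- $\mathfrak r_k$ is the least size of a family of $k$-rules such that no real follows all of them.
- $\mathfrak r_\infty$ is defined in the same way for bounded rules.
- $\mathfrak s_k$ is the least size of a family of reals that contains a follower of every $k$-rule.

**Theorem 1** (Shelah [3, Theorem 1.6]). *For every $k\ge2$, $\mathfrak r_k=\mathfrak r_2$ and $\mathfrak s_k=\mathfrak s_2$.*

**The known proof.** The only earlier proof I know is the one in [3]. To pass from $k$ to $k+1$, it enumerates each block and forms $k+1$ overlapping subrules, each omitting one position. Along a chain of $k+1$ models it chooses $k+1$ reals that follow these subrules on nested sets of indices. Each real may be wrong at its omitted position. The errors are corrected by a majority vote, which is justified by a counting argument.

**What is new.** We replace the $k+1$ overlapping subrules by two subrules that live on complementary subsets of $\omega$. Their followers cannot conflict, so they are simply pasted together. There are no errors to correct and no vote, and the induction step uses three reals whatever $k$ is. We keep from [3] the device of passing to subsequences between choices. We also omit the models, which serve there only as bookkeeping.

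The new proof gives more. A set $Z$ *splits* a pair $e$ if $|Z\cap e|=1$. It *pair-splits* an infinite set of disjoint pairs if it splits infinitely many of them. The following cardinals were studied by Minami [6] and by Hrušák, Meza-Alcántara and Minami [4].

- $\mathfrak r_{\rm pair}$ is the least size of a family of infinite sets of disjoint pairs such that no real pair-splits all of them.
- $\mathfrak s_{\rm pair}$ is the least size of a *pair-splitting family*, that is, a family of reals such that every infinite set of disjoint pairs is pair-split by some member.

**Theorem 2.** *For every $k\ge2$, $\mathfrak r_k=\mathfrak r_{\rm pair}$ and $\mathfrak s_k=\mathfrak s_{\rm pair}$. Moreover, the Boolean algebra generated by any pair-splitting family contains a follower of every bounded rule.*

I have not seen Theorem 2 stated before. Theorem 1 is proved in Section 2 and Theorem 2 in Section 3. Neither proof uses a result of [3]. For completeness, Section 4 proves the remaining assertions in the abstract of [3].

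## 2. Proof of Theorem 1

To *thin* a rule is to replace it by an infinite subsequence. A follower of the thinned rule follows the original rule. For $Z\subseteq\omega$, write $Z^c=\omega\setminus Z$ and
$$R|Z=(A_n\cap Z,\;B_n\cap Z)_n .$$

Fix $k\ge2$. Every $k$-rule is a $(k+1)$-rule, so $\mathfrak r_{k+1}\le\mathfrak r_k$ and $\mathfrak s_k\le\mathfrak s_{k+1}$. It suffices to prove the reverse inequalities.

Let $\mathcal R$ be a family of $(k+1)$-rules with $|\mathcal R|<\mathfrak r_k$. Any $|\mathcal R|$ many $k$-rules have a common follower. We use this three times.

1. **Cut.** Given $R\in\mathcal R$, demand "$\min B_n\in Z$ and $\max B_n\notin Z$" if $|B_n|=k+1$, and make the empty demand otherwise. These demands form a 2-rule. Choose $Z$ following all these 2-rules, and thin each $R$ to the indices at which the demand is met. Now both $R|Z$ and $R|Z^c$ are $k$-rules.

2. **Inside.** Choose $X$ following all the rules $R|Z$. Thin each $R$ again, to the indices at which $X\cap B_n\cap Z=A_n\cap Z$.

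3. **Outside.** Choose $Y$ following $R|Z^c$ for all the twice-thinned rules $R$.

Put
$$W=(X\cap Z)\cup(Y\cap Z^c).$$
Each $R\in\mathcal R$ has infinitely many indices $n$ at which $X$ is correct on $B_n\cap Z$ and $Y$ is correct on $B_n\cap Z^c$. At these indices $W\cap B_n=A_n$. So $W$ follows every rule in $\mathcal R$, and $\mathfrak r_{k+1}\ge\mathfrak r_k$.

Now let $\mathcal S$ be a family of size $\mathfrak s_k$ that contains a follower of every $k$-rule. For a single $(k+1)$-rule, the reals $Z,X,Y$ above can be chosen in $\mathcal S$. Hence $\mathfrak s_{k+1}\le|\mathcal S|^3$.

Finally, $\mathcal S$ is infinite. Otherwise some infinite set would be contained in or disjoint from each member of $\mathcal S$. Dividing that set into pairs $e_n$ would give a rule $(\{\min e_n\},e_n)_n$ with no follower in $\mathcal S$. So $|\mathcal S|^3=\mathfrak s_k$. ∎

## 3. Proof of Theorem 2

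Recall that $X$ *splits* an infinite set $H$ if $H\cap X$ and $H\setminus X$ are both infinite. The reaping number $\mathfrak r$ is the least size of a family of infinite sets such that no real splits all of them. It is an infinite cardinal. We first record the easy relations
$$\mathfrak r_2\le\mathfrak r_{\rm pair}\le\mathfrak r=\mathfrak r_1,
\qquad
\aleph_0\le\mathfrak s_{\rm pair}\le\mathfrak s_2. \tag{1}$$
Of these, $\mathfrak r=\mathfrak r_1$ is noted in [3] and $\mathfrak r_{\rm pair}\le\mathfrak r$ in [6].

- A follower of $(\{\min e_n\},e_n)_n$ splits infinitely many of the pairs $e_n$. Hence $\mathfrak r_2\le\mathfrak r_{\rm pair}$ and $\mathfrak s_{\rm pair}\le\mathfrak s_2$.
- A real that pair-splits a partition of $H$ into pairs splits $H$. Hence $\mathfrak r_{\rm pair}\le\mathfrak r$.
- Splitting $H$ amounts to following the two 1-rules $(\{h\},\{h\})_{h\in H}$ and $(\emptyset,\{h\})_{h\in H}$. Conversely, a 1-rule with only finitely many empty blocks prescribes the same value at all points of some infinite set $H$, and any real that splits $H$ follows it. Hence $\mathfrak r=\mathfrak r_1$.
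- The last paragraph of Section 2 shows that no finite family is pair-splitting.

Step 1 of Section 2 needs only that $Z$ split the pair $\{\min B_n,\max B_n\}$. It does not matter which of the two points lies in $Z$. So it is enough that $Z$ pair-split
$$\bigl\{\{\min B_n,\max B_n\}: |B_n|=k+1\bigr\}$$
for each rule for which this set is infinite. If the set is finite, we just delete the finitely many blocks of size $k+1$.

Step 1 was the only one of the three steps that used $k\ge2$. In this form, therefore, the construction works for every $k\ge1$. Taking $k=1$ and using (1) gives
$$\mathfrak r_2\ge\min(\mathfrak r_{\rm pair},\mathfrak r_1)=\mathfrak r_{\rm pair}.$$
By (1) and Theorem 1, $\mathfrak r_k=\mathfrak r_{\rm pair}$ for all $k\ge2$.

Let $\mathcal B$ be the Boolean algebra generated by a pair-splitting family $\mathcal S$. Every 1-rule is followed by $\emptyset$ or by $\omega$, and both lie in $\mathcal B$. Suppose $\mathcal B$ contains a follower of every $k$-rule. For any $(k+1)$-rule we can then choose $Z,X,Y$ in $\mathcal B$, so the follower $W$ also lies in $\mathcal B$. By induction, $\mathcal B$ contains a follower of every bounded rule.

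Since $|\mathcal B|=|\mathcal S|$, we get $\mathfrak s_k\le\mathfrak s_{\rm pair}\le\mathfrak s_2\le\mathfrak s_k$ for all $k\ge2$. ∎

**Remarks on conventions.**

(a) Allowing arbitrary infinite sets of pairs does not change $\mathfrak r_{\rm pair}$ or $\mathfrak s_{\rm pair}$. Such a set contains either infinitely many disjoint pairs or an infinite star $\{\{c,d_n\}:n<\omega\}$. In the second case, a real that splits $\{d_{2n},d_{2n+1}\}$ splits one of $\{c,d_{2n}\}$ and $\{c,d_{2n+1}\}$.

(b) Theorem 1 is unchanged if followers must be infinite. For $\mathfrak r_k$, add the rule $(\{n\},\{n\})_n$ to the family, noting that $\mathfrak r_k$ is infinite by Proposition 3 below. For $\mathfrak s_k$, thin the given rule so that infinitely many points are unused, and for each $n$ add a fresh point to both $A_n$ and $B_n$. Every follower of this $(k+1)$-rule is infinite and follows the original rule.

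## 4. The companion results

We have now proved $\mathfrak r=\mathfrak r_1\ge\mathfrak r_2=\mathfrak r_k$ for $k\geq 2$. The abstract of [3] makes two further assertions. The arguments below are essentially those of [3], and no novelty is claimed for them.

Write $\operatorname{cov}(\mathcal M)$ and $\operatorname{cov}(\mathcal N)$ for the least number of meagre sets, respectively null sets, that cover $\mathcal P(\omega)$.

**Proposition 3.** $\mathfrak r_\infty\ge\max(\operatorname{cov}(\mathcal M),\operatorname{cov}(\mathcal N))$.

*Proof.* For a $k$-rule, the events $X\cap B_n=A_n$ are clopen, independent, and of probability at least $2^{-k}$. By the second Borel–Cantelli lemma, the followers form a $G_\delta$ set of measure one. This set is dense, hence comeagre. If a family of bounded rules has no common follower, the complements of these sets cover $\mathcal P(\omega)$, and each complement is both null and meagre. ∎

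The *Laver model* is the extension of a model $V_0$ of GCH by the countable support iteration of Laver forcing of length $\omega_2$. We use the following standard facts about it [1, 5].

- Cardinals are preserved, and $\mathfrak b=2^{\aleph_0}=\aleph_2$, where $\mathfrak b$ is the bounding number.
- (Laver property.) Let $(F_n)\in V_0$ be a sequence of finite sets, and let $f\in\prod_nF_n$ lie in the extension. Then there is $(S_n)\in V_0$ with $f(n)\in S_n\subseteq F_n$ and $|S_n|\le2^n$ for all $n$.

We also use the ZFC inequalities $\mathfrak b\le\mathfrak r\le2^{\aleph_0}$ [2].

**Proposition 4.** *In the Laver model, $\mathfrak r_2=\aleph_1<\mathfrak b=\mathfrak r_1=\aleph_2$.*

*Proof.* The quoted facts and (1) give $\mathfrak b=\mathfrak r_1=\aleph_2$. Proposition 3 gives $\mathfrak r_2\ge\mathfrak r_\infty\ge\aleph_1$.

In $V_0$, fix disjoint finite intervals $I_n$ with $|I_n|>2^{2^n}$. Given a real $Z$ of the extension, take $(S_n)\in V_0$ with $Z\cap I_n\in S_n\subseteq\mathcal P(I_n)$ and $|S_n|\le2^n$. The members of $S_n$ cut $I_n$ into at most $2^{2^n}$ cells. Working in $V_0$, choose for each $n$ a pair $e_n$ inside one cell.

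Then $Z$ splits no $e_n$, so it does not follow the rule $(\{\min e_n\},e_n)_n\in V_0$. Thus the $\aleph_1$ many 2-rules of $V_0$ have no common follower. ∎
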